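\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\tr}{trunk}

\begin{document}

\title{The sharp lower bound for the trunk of a satellite knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how small the trunk of a satellite knot $K$ can be in comparison with that of its companion $J$. We prove that $\tr(K)\geqslant \frac{5m+n}{6}\tr(J)$, where $m$ is the wrapping number and $n$ is the winding number, and that the coefficient is best possible for every pair $(m,n)$ with $n\geqslant1$. In particular, the largest constant $c$ for which $\tr(K)\geqslant c\,m\tr(J)$ always holds is $5/6$.
\end{abstract}

\maketitle

{\bf Keywords}: Trunk, Satellite knots, Wrapping number, Reeb graph, Whitehead graph.

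\medskip

AMS Classification (2020): 57K10, 20E05

\section{Introduction}
The trunk of a knot was introduced by Ozawa in \cite{Oz}. It is a relative of Gabai's width \cite{Ga}: width adds up the intersection numbers of a knot with level spheres, while trunk keeps only the largest one. Its behavior under connected sum is known, since Davies and Zupan \cite{DZ} proved that $\tr(K_1\#K_2)=\max\{\tr(K_1),\tr(K_2)\}$.

Now let $K$ be a satellite knot with companion $J$, wrapping number $m$ and winding number $n$. For bridge number we have Schubert's sharp inequality $b(K)\geqslant m\,b(J)$ (see \cite{S2}), and one would like to have its counterpart for trunk. Zupan \cite{Zu} showed that $\tr(K)\geqslant4n$. Guo and Li \cite{GL} proved $w(K)\geqslant n^2w(J)$ for width, by finding a loop in the Reeb graph of the companion solid torus. With the same loop, Kavi, Wu and Li \cite{KWL} obtained
$$\tr(K)\geqslant n\tr(J)\qquad\text{and}\qquad \tr(K)>\tfrac12\,m\tr(J),$$
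and they conjectured that the correct constant in the second inequality is $1$. Pan \cite{Pa} gave another bound, in terms of the Thurston norm of the pattern. These results place the best constant between $1/2$ and $1$. In this paper, we show that it equals $5/6$.

\begin{thm}\label{main1}
If $K$ is a satellite knot with companion $J$, wrapping number $m$ and winding number $n$, then
$$\tr(K)\geqslant\frac{5m+n}{6}\,\tr(J).$$
\end{thm}

\begin{thm}\label{main2}
Let $m\geqslant n\geqslant1$ be integers of the same parity, and let $\varepsilon>0$. There is a satellite knot $K$ with wrapping number $m$ and winding number $n$ whose companion $J$ satisfies
$$\tr(K)\leqslant\Big(\frac{5m+n}{6}+\varepsilon\Big)\tr(J).$$
\end{thm}

Every pattern has $m\geqslant n$ and $m\equiv n \pmod 2$. So the best coefficient is now known for all pairs $(m,n)$ except those with $n=0$, for which we do not determine it. Both proofs rest on the loop of Guo and Li. For the first theorem we take that loop in an enlarged solid torus, and for the second we take it in many solid tori at once.

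Section 2 contains the definitions and the results which we quote. In section 3 we find a level with many meridian disks. In section 4 we show that the Reeb graph of the complement of several knot exteriors carries its fundamental group, so that trunk can be estimated by words in a free group. In section 5 we construct suitable words, and in section 6 we prove the two theorems.

\section{Preliminaries}

\begin{definition}
Let $V\subset S^3$ be a solid torus whose core has a non-trivial knot type $J$, and let $k\subset int(V)$ be a knot which meets every meridian disk. The knot type $K$ of $k$ is a \emph{satellite knot} with \emph{companion} $J$. The \emph{wrapping number} is the least number of points in which $k$ meets a meridian disk. The \emph{winding number} is the absolute value of $[k]\in H_1(V)\cong\mathbb Z$.
\end{definition}

Let $h:S^3\to[-1,1]$ be the standard height function. We call its two critical points the poles, and we write $S_t=h^{-1}(t)$.

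\begin{definition}
If a knot $k$ misses the poles and $h|_k$ is Morse, let $\tr(k)$ be the maximum of $|k\cap S_t|$ over the regular values of $h|_k$. The \emph{trunk} of a knot type is the minimum of $\tr(k)$ over such representatives.
\end{definition}

It makes no difference whether we ask the critical values to be distinct, since slightly lowering maxima and raising minima does not increase $\tr(k)$. For $s\geqslant2$, the $(s,s+1)$-torus knot has trunk $2s$ (see \cite{Oz}).

\begin{definition}
A compact connected 3-manifold $N\subset S^3$ is \emph{nice} if $\partial N$ misses the poles and $h|_{\partial N}$ is Morse with distinct critical values. For a regular value $t$, the components of $N\cap S_t$ are called \emph{pieces} of $N$. The \emph{Reeb graph} $\Gamma(N)$ is obtained by collapsing every component of every level set of $h|_N$ to a point (compare \cite{GL,SS}).
\end{definition}

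We take as vertices of $\Gamma(N)$ the components which contain a pole or a critical point of $h|_{\partial N}$. The function $h$ descends to $\Gamma(N)$, and the preimage of an open edge is a product $Q\times(c,c')$, where $Q$ is a piece. At most two edges leave a vertex upwards, and at most two leave it downwards. Since the fibers of $N\to\Gamma(N)$ are connected, this map is onto on fundamental groups.

\begin{definition}
Let $V$ be a nice knotted solid torus and let $E=\overline{S^3-V}$. The \emph{degree} of a piece of $V$ or of $E$ is the number of its boundary curves which are essential in $\partial V$. A piece is \emph{odd} if its degree is odd.
\end{definition}

\begin{lem}\label{pieces}
Every piece of $E$ has even degree. A piece of $V$ is odd if and only if its intersection number with the core is odd. A knot in $int(V)$ with wrapping number $m$ and winding number $n$ meets every odd piece transverse to it at least $n$ times, and at least $m$ times if the degree is one.
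\end{lem}

\begin{proof}
Essential level curves of $\partial V$ are meridians by \cite[Corollary 3.2]{GL}. The first two statements follow, because a meridian generates $H_1(E)$ and has linking number one with the core. Thus the algebraic intersection number of the knot with an odd piece is an odd multiple of $n$. If the degree is one, capping off the inessential boundary curves near $\partial V$ gives a meridian disk with the same intersection points.
\end{proof}

The main construction of \cite{GL} will be used in the following form.

\begin{pro}\label{loop}
Let $V$ be a nice knotted solid torus with core $J$. Then there is an open interval of regular values $t$ for which $V\cap S_t$ has at least $\tr(J)$ odd pieces.
\end{pro}

\begin{proof}
If $V$ contains a pole, drill out a monotone arc from this pole to the corresponding extreme point of $\partial V$. This only affects levels without essential curves, so we may assume that $V$ misses the poles. By \cite{GL}, the graph $\Gamma(V)$ has a unique simple loop, which can be realized as a knot $l\subset V$ having $J$ as a connected summand. Moreover, $l$ can be placed so that, at a regular level realizing $\tr(l)$, it meets each odd piece once and misses the other pieces (see \cite[Sections 3 and 4]{KWL} or \cite[Section 2]{Pa} for this formulation). Finally, $\tr(l)\geqslant\tr(J)$ by \cite{DZ}.
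\end{proof}

\section{Some level contains many meridian disks}
In this section, $V$ is a nice solid torus whose core $J$ is a prime knot, and $E=\overline{S^3-V}$. The constant $1/2$ of \cite{KWL} comes from counting the pieces of degree one on a level sphere. The loss in that count is caused by the pieces of $E$ of degree two, so we first absorb almost all of them.

\begin{lem}\label{absorb}
There is a nice solid torus $V'\supset V$, with the same core, which has the following property. At every regular level, all but at most two of the pieces of $E$ of degree two contain an arc which lies in $V'$ and joins their two essential boundary curves.
\end{lem}

\begin{proof}
Let $\epsilon$ be less than a third of the smallest difference between the heights of two vertices of $\Gamma(E)$. For each edge of $\Gamma(E)$ whose pieces have degree two, write its preimage as $Q\times(c,c')$, choose an arc $\gamma\subset Q$ joining the essential boundary curves, and form the rectangle $\gamma\times[c+\epsilon,c'-\epsilon]$. If a piece of degree two in $S_t$ misses the rectangles, then its edge ends at a vertex whose height is within $\epsilon$ of $t$. There are at most two such pieces. So it suffices to find $V'$ containing all the rectangles.

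Take the middle piece of each of these products. Cap off the inessential boundary curves, innermost first, by disks of $\partial V$ pushed slightly into $E$. We get disjoint annuli in $E$ with meridional boundary, which contain the middle arcs of the rectangles. Since $J$ is prime, each annulus is parallel into $\partial V$. Since $E$ is not a solid torus, any two of the regions of parallelism are nested or disjoint. Hence a regular neighborhood $V''$ of the union of $V$ and these regions is a solid torus with the same core as $V$.

There is an isotopy of $S^3$ which preserves $V$ and shrinks each rectangle vertically toward its middle arc, until it lies in $int(V'')$. Apply the inverse isotopy to $V''$, and perturb the result to be nice.
\end{proof}

\begin{pro}\label{count}
There are integers $a,b\geqslant0$ with $a+b\geqslant\tr(J)$ and $a\geqslant5b$, and an open interval of regular values $t$, such that $V\cap S_t$ contains $a$ pieces of degree one and $b$ further odd pieces.
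\end{pro}

\begin{proof}
By Proposition \ref{loop}, we can choose $t$, regular for both $V$ and $V'$, such that $V'\cap S_t$ has at least $\tr(J)$ odd pieces. Form the graph whose vertices are the pieces of $V$ and of $E$ in $S_t$, and whose edges are the essential curves of $\partial V\cap S_t$. It is a forest, since every curve separates $S_t$.

For each piece of $E$ of degree two which contains an arc as in Lemma \ref{absorb}, contract its two edges. The pieces of $V$ are thereby grouped into vertices, which we call \emph{clusters}. In the new forest, every edge joins a cluster to a piece of $E$. The degree of a cluster has the same parity as the sum of the degrees of its pieces of $V$.

Let $a$ be the number of clusters of degree one, and let $b$ be the number of clusters of odd degree at least three. The pieces of $V$ in a cluster all lie in one piece of $V'$. Counting intersections with the common core modulo two, we see that every odd piece of $V'$ contains a cluster of odd degree. So $a+b\geqslant\tr(J)$. Every cluster of odd degree contains an odd piece of $V$. A cluster of degree one comes from a subtree attached by a single edge, so it contains a leaf of the original forest, which is a piece of $V$ of degree one.

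It remains to show $a\geqslant5b$ when $b>0$. Discard the isolated vertices of the new forest, and let $e$ be the number of remaining pieces of $E$. A non-empty forest has more vertices than edges, hence
$$e\geqslant1+\sum_{\text{clusters }v}(\deg v-1)\geqslant2b+1.$$
All but at most two of these $e$ vertices have degree at least four, and none is a leaf. Counting leaves, we get
$$a\geqslant2+\sum_{\deg v\geqslant2}(\deg v-2)\geqslant2+b+2(e-2)\geqslant5b.$$
The same pieces are present at all levels near $t$.
\end{proof}

\section{$\Gamma(Y)$ carries the fundamental group}
Let $U$ be a finite set of at least two letters. Choose disjoint balls $B_u\subset S^3$ for $u\in U$, and in each of them an oriented tube around a proper arc tied in a non-trivial knot $J_u$. Write $\tau_u=\tr(J_u)$. Let $X_u$ be the closure of $B_u$ minus the tube, and put
$$V_u=\overline{S^3-X_u},\qquad Y=\bigcap_{u\in U}V_u.$$
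Then $V_u$ is a solid torus with core $J_u$. The group $\pi_1(Y)$ is the free group $F$ on $U$, and the word of a closed curve records the tubes through which it runs. Its class in $H_1(V_u)$ is the exponent sum of $u$.

In this section, $Y$ may be moved by an arbitrary isotopy of $S^3$. We only assume that it is nice, and we write $\Gamma=\Gamma(Y)$. By Proposition \ref{loop}, we can fix for each $u$ a regular value $t_u$ at which $V_u$ has at least $\tau_u$ odd pieces. Each of them meets $Y$ in a union of pieces of $Y$. This gives the following.

\begin{itemize}
\item[$(*)$] There are $\tau_u$ disjoint finite subsets of $\Gamma$ at height $t_u$ such that, modulo two, the image of any closed curve in $Y$ crosses each of them as many times as the exponent sum of $u$.
\end{itemize}

\begin{lem}\label{iso}
The map $\pi_1(Y)\to\pi_1(\Gamma)$ is an isomorphism.
\end{lem}

\begin{proof}
The map is onto, and by $(*)$ it is injective on first homology with $\mathbb Z/2$ coefficients. So it is a surjection between free groups of the same finite rank, hence an isomorphism.
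\end{proof}

Thus every non-trivial cyclic word is represented by a unique reduced loop in $\Gamma$. No loop in the same free homotopy class passes fewer times through any given interior point of an edge.

Let $\mathcal T$ be the Cayley tree of $F$. The ends of $\mathcal T$ and of the universal cover $\widetilde\Gamma$ are both identified, equivariantly, with $\partial F$. An edge of $\mathcal T$ divides $\partial F$ into two \emph{half-spaces}.

\begin{definition}
An interior point $p$ of an edge of $\Gamma$ \emph{represents} $u$ if some lift of $p$ to $\widetilde\Gamma$ divides $\partial F$ in the same way as an edge of $\mathcal T$ labeled $u$. The letter $u$ is \emph{visible} if it is represented by some point. We then choose such a point $p_u$, in such a way that the chosen points have distinct regular heights.
\end{definition}

\begin{lem}\label{cut}
Let $U_0$ be a set of visible letters, and represent some cyclically reduced words by reduced loops. The passages of the loops through the points $p_u$, $u\in U_0$, correspond to the occurrences of these letters, in the same cyclic order. Cut the loops at these points, and cut the words in the middle of these letters. Then any closed loop assembled from the resulting arcs represents the word assembled in the same way.
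\end{lem}

\begin{proof}
Choose a lift $\tilde p_u$ and an edge $e_u\subset\mathcal T$ which divide $\partial F$ in the same way. The same then holds for $g\tilde p_u$ and $ge_u$, for all $g\in F$. In either tree, a line crosses exactly those divisions which separate its ends, and it does so in the order given by inclusion of half-spaces. This proves the first statement. It also shows that if an arc lifts to a path from $\tilde p_u$ to $g\tilde p_v$, then the corresponding subword lifts to a path from the midpoint of $e_u$ to that of $ge_v$. In both cases, the class of a closed concatenation is the product of these elements $g$ or their inverses.
\end{proof}

\begin{definition}
A \emph{system} is a finite family of positive cyclic words in which every letter of $U$ occurs exactly three times in total. Its \emph{Whitehead graph} (see \cite{Wh}) has vertices $u^+,u^-$ for $u\in U$, and an edge $u^+v^-$ each time that $u$ is followed by $v$. This graph is trivalent. The system is \emph{rigid} if, whenever the vertices are divided into two non-empty sets joined by at most three edges, one of the sets is a single vertex. A \emph{switch} at $u$ cuts the words in the middle of the three occurrences of $u$ and rejoins them by a permutation.
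\end{definition}

A switch does not change the Whitehead graph. By Lemma \ref{cut}, switches at visible letters can be performed on the reduced loops without changing the total number of crossings with any level. The new loops are again reduced, since the three passages through $p_u$ have the same direction.

The next proof uses the relation between Whitehead graphs and lines in $\mathcal T$, as in \cite{CM}, together with the standard uncrossing argument for edge cuts.

\begin{pro}\label{visible}
Represent a rigid system by reduced loops. If $u$ is not visible, then the loops cross the level $t_u$ at least $5\tau_u$ times.
\end{pro}

\begin{proof}
Consider all the lines in $\mathcal T$ which are lifts of the words. For an open and closed set $Z\subset\partial F$, let $c(Z)$ be the number of these lines with exactly one end in $Z$. A half-space has $c=3$.

\medskip
{\bf Claim.} If $Z\neq\varnothing,\partial F$ and $c(Z)\leqslant3$, then $Z$ is a half-space.
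\medskip

{\it Proof of Claim.} Choose a smallest finite subtree $\Theta$ such that $Z$ is a union of half-spaces lying beyond edges which leave $\Theta$. We use induction on the size of $\Theta$. If $\Theta$ is a vertex, then $c(Z)$ counts the edges between two complementary sets of vertices of the Whitehead graph, and the claim follows from rigidity.

Otherwise, let $H$ be a half-space of an edge of $\Theta$. The four sets $Z\cap H$, $Z-H$, $H-Z$ and $\partial F-(Z\cup H)$ are defined by smaller subtrees, and they are non-empty by the minimality of $\Theta$. By induction, each has $c\geqslant3$. Checking each line separately, we have
$$c(Z\cap H)+c(Z\cup H)\leqslant c(Z)+c(H),\qquad c(Z-H)+c(H-Z)\leqslant c(Z)+c(H).$$
So all four sets have $c=3$. This is impossible, because $c(Z\cap H)+c(H-Z)$ has the same parity as $c(H)=3$. The claim is proved.

\medskip
If a lift of $p$ divides $\partial F$ into $Z$ and its complement, then the loops cross $p$ exactly $c(Z)$ times. Therefore a point which they cross at most three times either represents a letter or lies on no reduced loop at all.

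The loops cross each of the sets in $(*)$ an odd number of times. Suppose this number is at most three for one of the sets. The reduced loop of the word $u$ passes through some point of that set, so this point represents a letter. By Lemma \ref{cut} the letter is $u$, contrary to our assumption. Hence each set is crossed at least five times.
\end{proof}

\section{Words which force a large trunk}
Fix an integer $r\geqslant1$. The \emph{spiral} $\Sigma$ is the graph with vertices $0,1,\dots,2r+1$ which is the edge-disjoint union of the following directed cycles:
$$(2q-2,\,2q-1,\,2q,\,2q+1)\ \text{ and }\ (2q-1,\,2q)\quad(1\leqslant q\leqslant r),\qquad(0,1),\qquad(2r,\,2r+1).$$
Let $\alpha_q$ be the edge between $2q-2$ and $2q+1$. Every edge joins an even vertex to an odd one. The vertices $0$ and $2r+1$ have valence four, and the others have valence six.

For a set $S$ of vertices, let $\delta(S)$ be the number of edges with exactly one end in $S$. Any two consecutive vertices lie on two common cycles, so $\delta(S)\geqslant4$ unless $S$ or its complement is empty. Put
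$$d_0=4,\qquad d_{2q}=6q\ \ (1\leqslant q\leqslant r),\qquad d_{2q+1}=6q+4\ \ (0\leqslant q<r),\qquad d_{2r+1}=6r.$$

\begin{lem}\label{order}
Order the vertices of $\Sigma$ in any way. For each $i$, let $S_i$ consist of all the predecessors of $i$, with or without $i$ itself. Then $\delta(S_i)\geqslant d_i$ for some $i$.
\end{lem}

\begin{proof}
Suppose not. Since $\delta(S_0),\delta(S_1)<4$, the vertices $0$ and $1$ are the two ends of the order. Reversing the order and taking complements if necessary, we may assume that $0$ is first.

Suppose that, for some $1\leqslant q\leqslant r$, the order begins with $P=\{0,2,\dots,2q-2\}$ and ends with $P'=\{1,3,\dots,2q-1\}$. Then $\delta(P)=6q-2$ and $\delta(P')=6q$. Write $S_{2q}=P\cup S$ with $S\subset\{2q,\dots,2r+1\}$. The only edge which can join $P$ to $S$ is $\alpha_q$. If $S\neq\varnothing$, we get $\delta(S_{2q})\geqslant(6q-2)+4-2=d_{2q}$. So $S=\varnothing$, and $2q$ comes directly after $P$.

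Now the complement of $S_{2q+1}$ is $P'\cup S'$ with $S'\subset\{2q+1,\dots,2r+1\}$. No edge joins $P'$ to $S'$, so $\delta(S_{2q+1})=6q+\delta(S')$. If $q<r$, this forces $S'=\varnothing$. Then $2q+1$ comes directly before $P'$, and we can pass to $q+1$. If $q=r$, we have a contradiction.
\end{proof}

Next we define a graph $G(W)$ for every even integer $W$. It is an edge-disjoint union of directed cycles. Three of them are called \emph{main cycles}, and each of these has a \emph{closing edge}.

\begin{definition}
For $W\leqslant6$, the graph $G(W)$ has one vertex $y_0$ and three loops, which are both the main cycles and the closing edges.

For $W>6$, take copies $\Sigma_1,\dots,\Sigma_W$ of the spiral and new vertices $y_0,\dots,y_W$. Add three main cycles. Each of them runs from $y_{\nu-1}$ through the vertex $0$ of $\Sigma_\nu$ to $y_\nu$, for $\nu=1,\dots,W$, and then returns to $y_0$ by its closing edge. For each vertex $i$ of each $\Sigma_\nu$, take a copy $A_i$ of $G(W-6-d_i)$, and divert its three closing edges through this vertex. We call these copies \emph{anchors}, and we call the vertices of the $\Sigma_\nu$ and the $y_\nu$ the \emph{outer} vertices.
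\end{definition}

Any two vertices of $G(W)$ are connected by a chain of vertices in which successive ones lie on two common cycles. Hence $G(W)$ is 4-edge-connected.

We now write words along the cycles. Let $R=6r$. At every vertex, including those inside anchors, do the following with new letters.

\begin{enumerate}
\item On each cycle through the vertex, reserve $2R$ consecutive places, called \emph{tracks}.
\item If the vertex is of the form $y_\nu$, write a letter, also called $y_\nu$, between the two middle tracks of each of its three cycles.
\item Call two tracks at the vertex \emph{neighbors} if they are consecutive, or if both are next to the letter $y_\nu$. For every pair of distinct tracks which are not neighbors, take $R$ pairs of letters $u,v$. For each such pair, write $uu$ in the first track and $vv$ in the second, and add the \emph{short word} $uv$ as a separate cyclic word.
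\end{enumerate}

Every letter occurs three times, so we get a system, which we call the \emph{plain system} of $G(W)$. Each vertex has at least $4R$ tracks, and a track has at most six neighbors. As $R\geqslant6$, we have the following.

\begin{itemize}
\item[$(**)$] If fewer than $R$ tracks are removed from a set of at least $4R$ tracks at a vertex, then for any two remaining tracks there is a third which is a neighbor of neither.
\end{itemize}

\begin{lem}\label{rigid}
For $W>6$, the plain system of $G(W)$ is rigid.
\end{lem}

\begin{proof}
In the Whitehead graph, a track is a path $u^-u^+\cdots$. The short words give further edges, which we call rungs. There are $2R$ rungs between any two tracks at a vertex which are not neighbors. Color the vertices of the Whitehead graph black and white, using both colors, so that at most three edges have ends of different colors. Call these edges mixed.

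By $(**)$, all tracks at a vertex of $G(W)$ which contain no mixed edge have the same color. Give this color to the vertex. Each edge of $G(W)$ determines a path in the Whitehead graph, running through $R$ tracks at each of its two ends, and these paths are disjoint. If the two ends have different colors, the path contains a mixed edge. Since $G(W)$ is 4-edge-connected, all its vertices have the same color, say white. In particular, no track is entirely black.

Delete the rungs, and consider a component of the subgraph spanned by the black vertices. It contains no whole track. So it is a tree which lies within one track, or within two successive tracks, or within the three tracks meeting at a vertex $y_\nu^{\pm}$ together with this vertex. In each case no rung joins two of its vertices, and at least two mixed edges other than rungs leave it. Hence there is only one such component. If it has $s$ vertices, then there are $s+2$ mixed edges, because the Whitehead graph is trivalent. So $s=1$.
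\end{proof}

We define by induction a system $\mathcal W(W)$ of three words, which differs from the plain system by switches. First make, at the letters of each anchor, the switches already defined for that anchor. Call the words of the three main cycles of $G(W)$ the main words. If some other word shares a letter of an outer vertex with a main word, make the switch at this letter which inserts it into the main word. Repeat this as long as possible. Any two cycles through a vertex share letters with a common short word, so only the three main words are left at the end.

Each of them contains the outer letters $y_\nu$ once, in their natural cyclic order. All the letters of $\Sigma_\nu$ and of its anchors lie between $y_{\nu-1}$ and $y_\nu$.

Finally we choose the knots $J_u$. Let $\tau(W)$ be the least even integer which is at least $\max\{4,W/5\}$. For a letter $u$ of an outer vertex, let $J_u$ be the $(s,s+1)$-torus knot with $2s=\tau(W)$, so that $5\tau_u\geqslant W$. The letters of an anchor keep the knots already assigned to them. This defines a manifold $Y$ as in section 4.

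\begin{pro}\label{large}
Put $Y$ in any nice position, and represent $\mathcal W(W)$ by three loops in $\Gamma(Y)$. Then there is an open interval of regular levels which meet each of the three loops, and which are crossed at least $W$ times in total.
\end{pro}

\begin{proof}
We may assume that the loops are reduced, and then it suffices to find one such regular level. A reduced loop which meets a regular level crosses it at least twice. If $W\leqslant6$, the level $t_{y_0}$ will do, by $(*)$.

Let $W>6$. We use induction, and we suppose that there is no such level. By $(*)$, each level $t_{y_\nu}$ meets all three loops. So the letters $y_0,\dots,y_W$ are visible, by Lemma \ref{rigid} and Proposition \ref{visible}. Let $I$ be the smallest closed interval containing the heights of the points $p_{y_\nu}$. A reduced loop through all these points meets every level in a neighborhood of $I$.

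\medskip
{\it Step 1. We isolate one spiral.} For each $\nu$, consider the three arcs of the loops from $p_{y_{\nu-1}}$ to $p_{y_\nu}$. Suppose that, for every $\nu$, one of them reaches a height outside $I$. Then at least $W/2$ of these arcs leave $I$ on the same side, and a level just outside $I$ is crossed at least $W$ times. This is a contradiction. So we can fix $\nu$ such that all three arcs have their heights in $I$.

Let $u$ be a letter of a vertex of $\Sigma_\nu$. Its three occurrences lie in the subwords of these three arcs. If there is one in each, then the level $t_u$ meets all three loops, by $(*)$. Otherwise, by Lemma \ref{cut}, two of the arcs form a closed loop in which $u$ has odd exponent sum. Then $t_u\in I$, and again this level meets all three loops. In both cases $u$ is visible, by Proposition \ref{visible}.

So we can undo the switches at all these letters. We obtain three main loops, which still pass through all the points $p_{y_0},\dots,p_{y_W}$, one loop for each cycle of $\Sigma_\nu$, one for each short word at its vertices, and three for each of its anchors. All but the main loops have their heights in $I$.

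\medskip
{\it Step 2. We find a level for each anchor.} Let $Y_i\supset Y$ be the manifold defined by the letters of the anchor $A_i$ alone. The inclusion induces a map $\Gamma(Y)\to\Gamma(Y_i)$ which preserves heights, and which deletes all other letters from a word. It takes the three loops of $A_i$ to loops representing $\mathcal W(W-6-d_i)$. By induction, there is a regular level $s_i$ which meets each of the three loops of $A_i$, and which they cross at least $W-6-d_i$ times. We may take the $s_i$ to be distinct. They lie in $I$, so the main loops cross each of them at least six times.

\medskip
{\it Step 3. We compare these levels.} Fix $i$. Let $\mathcal L$ consist of the loops of the cycles of $\Sigma_\nu$, of its short words, and of the anchors $A_l$ with $l\neq i$. By our supposition and Step 2, the loops in $\mathcal L$ cross the level $s_i$ fewer than $d_i\leqslant R$ times.

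At a vertex of $\Sigma_\nu$, consider the tracks which belong to loops in $\mathcal L$. There are at least $4R$ of them, and by Lemma \ref{cut} they are non-overlapping subarcs of these loops. Fewer than $R$ of them meet the level $s_i$. Two which are not neighbors are connected by $R$ loops of short words, and one of these loops misses the level. By $(**)$, all those tracks which miss the level lie on the same side of it. We call this the side of the vertex. On each of the loops in question, at least one track at the vertex lies on this side.

Let $S$ be the set of vertices whose side is the lower one. The loops of the cycles of $\Sigma_\nu$ cross the level at least $\delta(S)$ times. If $l\neq i$ and $s_l$ is not on the side of the vertex $l$, then the three loops of $A_l$ cross the level at least six times, while moving $l$ into or out of $S$ increases $\delta(S)$ by at most six. After moving all such vertices, we get a set $S_i$ with
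$$S_i-\{i\}=\{l: s_l<s_i\}\qquad\text{and}\qquad\delta(S_i)<d_i.$$
Since this holds for every $i$, it contradicts Lemma \ref{order}.
\end{proof}

\begin{cor}\label{companion}
Let $W>6$, and join the three words of $\mathcal W(W)$ into one by a switch at $y_0$. If a knot $j\subset Y$ represents this word, then its knot type $J$ satisfies $\tr(J)\geqslant W$.
\end{cor}

\begin{proof}
Move $j$ to a position realizing its trunk, carry $Y$ along, and perturb $Y$ to be nice. The reduced loop of $j$ in $\Gamma(Y)$ crosses each regular level at most $\tr(J)$ times. If $y_0$ is not visible, apply Proposition \ref{visible}. If it is visible, undo the switch and apply Proposition \ref{large}.
\end{proof}

\section{The inequalities}

\begin{proof}[Proof of Theorem \ref{main1}]
By \cite{DZ}, some prime summand $J_1$ of $J$ has $\tr(J_1)=\tr(J)$. The companion solid torus lies in a swallow-follow solid torus with core $J_1$, in which it has winding and wrapping number one. Both numbers are multiplicative for nested solid tori (see \cite{S1} for the wrapping number). So we may assume that $J$ is prime.

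Choose $k$ realizing $\tr(K)$, and perturb the companion solid torus to be nice. Let $a,b$ be as in Proposition \ref{count}. Since $m\geqslant n$ and $b\leqslant(a+b)/6$, Lemma \ref{pieces} gives
$$\tr(K)\geqslant ma+nb\geqslant\frac{5m+n}{6}(a+b)\geqslant\frac{5m+n}{6}\tr(J).\qedhere$$
\end{proof}

For Theorem \ref{main2}, we first draw a knot $j$ as in Corollary \ref{companion}. We work in a box in which the levels are horizontal planes.

Draw $G(W)$ with small balls as vertices and monotone arcs as edges. From bottom to top we place $y_0,\Sigma_1,y_1,\dots,\Sigma_W,y_W$. The vertices and anchors of each spiral occupy disjoint intervals of heights, in the order
$$A_0,\ 0,\ A_2,\ 2,\ \dots,\ A_{2r},\ 2r,\ \ 2r+1,\ A_{2r+1},\ \dots,\ 3,\ A_3,\ 1,\ A_1.$$
Each anchor is drawn by the same rule in a small box of its own, upside down if its index is odd, and its diverted closing edges run monotonically to its vertex.

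From left to right, each spiral is divided into columns $0,\dots,r$. Column $q$ contains the vertices $2q$ and $2q+1$, the edges between them, and their anchors. The main cycles stay in column $0$. Between columns $q-1$ and $q$ we leave a slab bounded by two vertical walls, which we call a \emph{gap}. It is crossed only by $\alpha_q$ and by the three edges between $2q-1$ and $2q$.

We let $\alpha_q$ enter the gap on the left, at a height just above the vertex $2q$, and leave it on the right, at a height just below the vertex $2q+1$. The other three edges run inside a thin straight \emph{pipe}. It descends from left to right, from slightly below the upper of these two heights to slightly above the lower one, and $\alpha_q$ passes in front of it. We say that the gap is \emph{open} at the heights occupied by the anchors $A_i$ of its spiral with $i\geqslant2q+2$.

Inside the ball of each vertex, place the balls $B_u$ of its letters at disjoint heights. The tube in $B_u$ is obtained by opening one strand of the usual closed braid of $J_u$. Run three parallel strands through it. They meet each level in fewer than $3\tau_u$ points. Connect these strands to each other and to the edges, outside the $B_u$ and inside the ball of the vertex, as prescribed by the words. For fixed $r$ there are only finitely many kinds of vertices, so the number of points in which the connecting arcs meet a level can be bounded in terms of $r$. The switches are realized by braiding the three strands in a tube, which adds no critical points. This defines $j$.

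Let $N(t)=|j\cap S_t|$, and let $g(t)$ be the number of gaps which are open at height $t$, including the gaps inside anchors. Put
$$\rho=\frac{5r+7}{6r+6},\qquad\text{so that}\qquad \frac56<\rho\leqslant1.$$

\begin{lem}\label{profile}
There is a constant $C$, depending only on $r$, such that $N(t)\leqslant W+C$ and $N(t)-g(t)\leqslant\rho W+C$ for all regular $t$.
\end{lem}

\begin{proof}
Suppose $t$ is a height occupied by an anchor $A_i$. Outside $A_i$, the level meets the main cycles six times. It meets the spiral $6q-2$ times if $i=2q>0$, and $6q$ times if $i=2q+1$. For $q\geqslant1$, exactly $q-1$ gaps of this spiral are open. The contributions from outside $A_i$ are therefore as follows.
$$\begin{array}{l|c|c|c}
 i& \text{to }N & \text{to }N-g & 6+d_i\\ \hline
0,\ 1 & 6 & 6 & 10\\
2q\quad(1\leqslant q\leqslant r) & 6q+4 & 5q+5 & 6q+6\\
2q+1\quad(1\leqslant q<r) & 6q+6 & 5q+7 & 6q+10\\
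2r+1 & 6r+6 & 5r+7 & 6r+6
\end{array}$$
In each row, the first contribution is at most $6+d_i$ and the second is at most $\rho(6+d_i)$. Recall that $A_i$ is a copy of $G(W-6-d_i)$.

Repeat this inside $A_i$, until we reach a copy of some $G(W')$ none of whose anchors occupies the height $t$. (Possibly $W'=W$.) The contributions from outside this copy are at most $W-W'$ and $\rho(W-W')$. The copy itself meets the level in at most $3\tau(W')+C_1$ points, where $C_1$ depends only on $r$. Since $W'>-6r$ and $3/5<\rho\leqslant 1$, this number is at most $\min\{W',\rho W'\}+C$ for a suitable $C$.
\end{proof}

Next we choose the solid torus. For each gap, take two nested boxes whose left faces lie on the two walls, and which enclose the columns to the right of the gap in its spiral. We choose them so that the shell between them meets $j$ only in the gap, and so that different shells are disjoint. In the shell $S^2\times[0,1]$, the pipe and $\alpha_q$ cross each sphere once. Removing the open pipe therefore leaves a cylinder $\Omega\cong D^2\times[0,1]$ whose core lies on $\alpha_q$.

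Let $V$ be the union of a thin neighborhood of $j$ with all these cylinders. It is a solid torus with core $j$, and a curve $\mu$ encircling any pipe is a meridian of $V$.

In $\Omega$ we define two arcs, called \emph{lassos}. The two legs of the lower lasso start side by side where $\alpha_q$ meets the left wall. They run to the right, rising slightly, until they are close to the right wall, where the pipe is low. There they pass on opposite sides of the pipe and join just above it. The upper lasso is symmetric: its legs start where $\alpha_q$ meets the right wall, run to the left, and join just below the pipe near the left wall.

Each lasso has a single critical point. They stay near the bottom and the top, respectively, of the range of heights of $\alpha_q\cap\Omega$. In particular, they miss every level at which the gap is open.

\begin{lem}\label{lasso}
Every meridian disk of $\Omega$ transverse to the two lassos meets their union in at least two points.
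\end{lem}

\begin{proof}
Each lasso has both endpoints on the same end of $\Omega$, so the number of points is even. Hence it suffices to show that $\mu$ is non-trivial in the fundamental group of the complement of the lassos in $\Omega$.

The middle cross-section of this complement is a sphere with five holes, which we arrange in a row: two lower legs, the pipe, and two upper legs. Its fundamental group has standard generators $a,b,\mu,c,d$ with $ab\mu cd=1$. The turn of each lasso goes from the outer leg along one side of the row, around the pipe, and back along the other side to the inner leg. By van Kampen's theorem, the group of the complement is
$$\langle a,b,\mu,c,d\mid ab\mu cd,\ \ a\mu^{-1}b\mu,\ \ \mu c\mu^{-1}d\rangle.$$
In the symmetric group on three symbols, let $\theta$ be a 3-cycle and $\sigma$ a transposition. The assignment $\mu\mapsto\theta$, $a,c\mapsto\sigma$, $b,d\mapsto\sigma\theta$ satisfies the relations. So $\mu\neq1$.
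\end{proof}

Now let $m=n+2p$ with $n\geqslant1$. Take $m$ copies of $j$, displaced slightly in a generic horizontal direction. Keep $n$ of them intact, oriented like $j$. In every cylinder $\Omega$, replace the other $2p$ copies of $\alpha_q\cap\Omega$ by $p$ horizontally displaced copies of the pair of lassos. By general position, the result is a link in $V$.

Choose a small horizontal meridian disk of $V$ just before each cylinder along $j$, meeting the link in $m$ points, and let $\mathcal D$ be the union of these disks. Each component other than the $n$ intact ones lies between two successive cylinders, and it crosses a disk of $\mathcal D$ equally often in both directions. Orient these components arbitrarily.

If two different components cross a disk of $\mathcal D$ in the direction of $j$, we can join them by a half twist of these two strands next to the disk. This respects the orientations and adds no critical points. Repeating it, we obtain a knot $k\subset V$ of winding number $n$ such that, for regular $t$,
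\begin{equation}\label{level}
|k\cap S_t|\leqslant mN(t)-(m-n)g(t).
\end{equation}

\begin{lem}\label{wrap}
The wrapping number of $k$ in $V$ is $m$.
\end{lem}

\begin{proof}
The disks of $\mathcal D$ show that it is at most $m$. They cut $V$ into chambers. Each chamber, with its part of $k$, is a cylinder $\Omega$ extended by products at both ends. By Lemma \ref{lasso}, a meridian disk inside a chamber meets $k$ in at least $n+2p=m$ points.

Suppose that some meridian disk $D$ meets $k$ in fewer than $m$ points. We may assume that $\partial D$ misses $\mathcal D$, and we choose $D$ so that $D\cap\mathcal D$ has as few circles as possible. There is at least one circle. Each circle bounds a subdisk of $D$ and a subdisk of $\mathcal D$. Among all these subdisks, consider those with the fewest points of $k$.

If one of them lies in $\mathcal D$, we can take it to be innermost. Substituting it for the corresponding subdisk of $D$ reduces the number of circles and adds no points of $k$, which contradicts the choice of $D$. Otherwise, take an innermost one in $D$. It has strictly fewer points than the corresponding subdisk of $\mathcal D$. Substituting it for that subdisk and pushing off, we get a meridian disk inside a chamber with fewer than $m$ points. This is again a contradiction.
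\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $K$ and $J$ be the knot types of $k$ and $j$. By Corollary \ref{companion}, we have $\tr(J)\geqslant W>6$, so $J$ is non-trivial. By Lemma \ref{wrap}, $K$ is a satellite of $J$ with wrapping number $m$ and winding number $n$. The right side of (\ref{level}) equals $nN(t)+(m-n)(N(t)-g(t))$, so Lemma \ref{profile} gives
$$\frac{\tr(K)}{\tr(J)}\leqslant n+(m-n)\rho+\frac{mC}{W}=\frac{5m+n}{6}+\frac{m-n}{3(r+1)}+\frac{mC}{W}.$$
Choose $r$ large, and then choose $W$ large.
\end{proof}

\begin{cor}
The infimum of $\dfrac{\tr(K)}{m\tr(J)}$, over all satellite knots $K$ with companion $J$ and wrapping number $m$, is $\dfrac56$.
\end{cor}

\begin{proof}
By Theorem \ref{main1}, the infimum is at least $5/6$. For the opposite inequality, apply Theorem \ref{main2} with $n=1$ and let $m$ tend to infinity through odd values.
\end{proof}

\end{document}
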